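\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\off}{\operatorname{off}}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp reverse Minkowski inequality for lattices within distortion $\sqrt2$ of $\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regev and Stephens-Davidowitz asked whether $\Z^n$ has the largest theta function, at every scale, among stable lattices. We prove this inequality, with its equality case, in every dimension and at every scale, for all stable lattices having a basis of condition number at most $\sqrt2$. Thus $\Z^n$ is the unique maximizer in an explicit neighbourhood whose size depends neither on the dimension nor on the potential. On one side of the self-dual scale, we only need a lower bound on the off-diagonal part of a Gram matrix, and the condition number can be unbounded. The proof rests on the positivity of one second derivative, along a deformation that changes two diagonal entries of the Gram matrix and preserves the determinant. The question for arbitrary stable lattices is not settled here.
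\end{abstract}

\section{Introduction and main results}

By Minkowski's theorem, a lattice of small covolume contains many short vectors. A reverse Minkowski inequality states that a lattice has few short vectors if none of its sublattices has small covolume. Such a statement was conjectured by Dadush (see \cite{DR}) and proved by Regev and Stephens-Davidowitz \cite{RSD}. It has applications to the covering radius, to Brownian motion on flat tori and to the complexity of lattice problems (see the survey \cite{Regev}).

\medskip

A convenient way to count the short vectors of a lattice $L\subset\R^n$ is its theta function, or Gaussian mass,
$$
\theta_L(t):=\sum_{x\in L}e^{-\pi t|x|^2},\qquad t>0 .
$$
We write $\theta:=\theta_\Z$, so that $\theta_{\Z^n}=\theta^n$. The lattice $L$ is called \emph{stable} if it has covolume $1$ and if all its nonzero sublattices, of any rank, have covolume at least $1$. The sharp form of the reverse Minkowski inequality, raised in \cite{RSD}, is the conjecture that
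\begin{equation}\label{conj}
\theta_L(t)\le\theta(t)^n\qquad\text{for every stable lattice $L\subset\R^n$ and every $t>0$.}
\end{equation}
The closest earlier results are collected in the next theorem.

\begin{thm}[\cite{RSD,K1,K2}]\label{known}
Inequality \eqref{conj} holds:
\begin{enumerate}
\item for every stable lattice, if $\max(t,1/t)\ge\frac{n+2}{2\pi}$;
\item for every $t>0$, if $L$ is an integral unimodular lattice of rank at most $32$;
\item for every $t>0$, if $L$ comes from a binary self-dual code by Construction A.
\end{enumerate}
\end{thm}

The analogue of \eqref{conj} for the Epstein zeta function, in its range of convergence, is due to Eisenberg, Regev and Stephens-Davidowitz \cite{ERSD}. Both this result and point 1.\ use an argument that goes back to Shapira and Weiss \cite{SW}. One takes a maximizer in the compact set of stable lattices. If it lies on the boundary, it can be compared with the direct sum of two stable lattices of smaller rank. Interior maximizers are excluded because the Laplacian of the energy is positive. This last step fails for the theta function in general: Heimendahl, Marafioti, Thiemeyer, Vallentin and Zimmermann \cite{HMTVZ} found local maximizers in dimension $32$.

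\medskip

In this paper, we run the same induction on a smaller set. We freeze the off-diagonal entries of a Gram matrix and we maximize over its diagonal only. Two facts make this work. First, the relevant bounds on the frozen part are inherited by principal submatrices and Schur complements, with no loss in the constants. Second, these bounds imply the strict convexity of the energy along a curve involving only two coordinates, so the dimension never enters the estimates.

\medskip

We say that $L$ is \emph{within distortion $\delta$ of $\Z^n$} if $L=M\Z^n$ for some matrix $M$ such that $\|M\|\,\|M^{-1}\|\le\delta$ (see \cite{BDS}). Here and below, $\|\cdot\|$ is the operator norm. Our main result is the following.

\begin{thm}[See Section \ref{secall} below]\label{thmA}
Let $n\ge1$ and let $L\subset\R^n$ be a stable lattice within distortion $\sqrt2$ of $\Z^n$. Then, for any $t>0$,
$$
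\theta_L(t)\le\theta(t)^n ,
$$
with equality if and only if $L$ is isometric to $\Z^n$.
\end{thm}

By Bernstein's theorem, a completely monotone function on $(0,+\infty)$ is a mixture of the functions $r\mapsto e^{-\pi tr}$, $t\ge0$. Integrating with respect to $t$, we get:

\begin{corollary}
For $L$ as in Theorem \ref{thmA} and any completely monotone function $f$,
$$
\sum_{x\in L\setminus\{0\}}f(|x|^2)\le\sum_{x\in\Z^n\setminus\{0\}}f(|x|^2).
$$
\end{corollary}

Theorem \ref{thmA} comes from a result on Gram matrices, in which stability is only required for the sublattices spanned by basis vectors. For a symmetric matrix $Q$, let $\off(Q)$ be the matrix obtained by replacing its diagonal entries by $0$.

\begin{thm}[See Thm.\ \ref{main} and Section \ref{secall} below]\label{thmB}
Let $L\subset\R^n$ be a lattice with a Gram matrix $Q$ whose principal minors are all at least $1$.

\noindent\textnormal{\textbf{Part A.}} If $\|\off(Q)\|\le\frac12$, or if $\off(Q)\ge-\frac38\Id$, then $\theta_L(t)\le\theta(t)^n$ for any $t\ge1$.

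\noindent\textnormal{\textbf{Part B.}} If $\|\off(Q)\|\le\frac13$, then $\theta_L(t)\le\theta(t)^n$ for any $t>0$.

\noindent In both parts, equality holds if and only if $L$ is isometric to $\Z^n$.
\end{thm}

\begin{remark}
These results prove \eqref{conj} for a class of lattices, and not the whole conjecture. The second hypothesis of Part A puts no upper bound on $Q$. It covers stable lattices whose minimal norm tends to $11/8$ and whose Gaussian mass is nevertheless within a factor $O(\sqrt n)$ of that of $\Z^n$ (Example \ref{ex1}). The constant $1/2$ in Part A cannot be replaced by any number larger than $3/4$ (Example \ref{ex2}).
\end{remark}

\textbf{Plan of the paper:} Section \ref{sec2} introduces the class of matrices we work with and its stability properties. The second derivative is computed and estimated in Section \ref{sec3}. We prove Theorems \ref{thmA} and \ref{thmB} in Section \ref{sec4}. Section \ref{sec5} contains the two examples and a summary.

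\section{Gram matrices, minors and Gaussian mass}\label{sec2}

\subsection{Schur complements and splitting of the energy}

For a symmetric $n\times n$ matrix $Q$, we write $Q[x]:=x^TQx$. Inequalities between symmetric matrices are understood in the sense of quadratic forms. If $Q$ is positive definite, we set
$$
\theta_Q(t):=\sum_{x\in\Z^n}e^{-\pi tQ[x]},
$$
which is the theta function of any lattice with Gram matrix $Q$. We say that $Q$ is \emph{cubic} if this lattice is isometric to $\Z^n$. The Poisson summation formula reads
\begin{equation}\label{poisson}
\sum_{x\in\Z^n}e^{-\pi tQ[x+\xi]}=\frac1{\sqrt{t^n\det Q}}\sum_{w\in\Z^n}e^{-\pi Q^{-1}[w]/t}\cos(2\pi w\cdot\xi),\qquad\xi\in\R^n .
\end{equation}

Let $I\subset\{1,\dots,n\}$ and let $K$ be its complement. We denote by $Q_I$ and $Q_K$ the corresponding principal submatrices and by $Q_{IK}$ the off-diagonal block. The Schur complement $Q/I$ is defined by
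$$
(Q/I)[y]:=\min_{z\in\R^I}Q[(z,y)],\qquad y\in\R^K .
$$
Completing the square gives
\begin{equation}\label{square}
Q[(z,y)]=Q_I[z+Q_I^{-1}Q_{IK}y]+(Q/I)[y],
\end{equation}
and, for any $J\subset K$,
\begin{equation}\label{minors}
\det Q_{I\cup J}=\det Q_I\cdot\det (Q/I)_J .
\end{equation}
By convention, the empty matrix has determinant $1$ and theta function $1$.

The following estimates are classical (see e.g.\ \cite{Ban,RSD}). We include the short proof.

\begin{lemma}\label{split}
Let $Q$ be positive definite and $t>0$. For $y\in\Z^K$, define
$$
\mu(y):=\frac1{\theta_{Q_I}(t)}\sum_{z\in\Z^I}e^{-\pi tQ[(z,y)]}.
$$
Then $\mu(-y)=\mu(y)$ and
\begin{equation}\label{mu}
e^{-\pi tQ_K[y]}\le\mu(y)\le e^{-\pi t(Q/I)[y]}.
\end{equation}
In particular, $\theta_Q(t)\le\theta_{Q_I}(t)\,\theta_{Q/I}(t)$. If this is an equality, then $Q$ and $Q_I\oplus(Q/I)$ are Gram matrices of the same lattice.
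\end{lemma}

\begin{proof}
The symmetry is obtained by changing $z$ into $-z$. Averaging the terms of index $z$ and $-z$, we find
$$
\mu(y)=\frac{e^{-\pi tQ_K[y]}}{\theta_{Q_I}(t)}\sum_{z\in\Z^I}e^{-\pi tQ_I[z]}\cosh(2\pi t\,z^TQ_{IK}y),
$$
which gives the lower bound. By \eqref{poisson}, we have $\sum_ze^{-\pi tQ_I[z+\xi]}\le\theta_{Q_I}(t)$, with equality only if $\xi\in\Z^I$. Together with \eqref{square}, this gives the upper bound, and we can sum it over $y$. In case of equality, $Q_I^{-1}Q_{IK}$ is an integer matrix, so \eqref{square} is an integral change of basis.
\end{proof}

\subsection{Admissible matrices}

\begin{defi}
A symmetric matrix is \emph{admissible} if all its principal minors are at least $1$.
\end{defi}

An admissible matrix is positive definite, and any Gram matrix of a stable lattice is admissible. We will use two immediate facts about an admissible matrix $Q$:
\begin{itemize}
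\item if $\det Q_I=1$, then $Q_I$ and $Q/I$ are admissible, by \eqref{minors};
\item if $\det Q=1$, then $Q^{-1}$ is admissible, by Jacobi's identity $\det(Q^{-1})_I=\det Q_K/\det Q$.
\end{itemize}

\begin{lemma}\label{lower}
If $Q$ is admissible and $\det Q>1$, then there is an admissible matrix $\tilde Q$ such that $\off(\tilde Q)=\off(Q)$, $\det\tilde Q=1$ and $\theta_Q(t)<\theta_{\tilde Q}(t)$ for any $t>0$.
\end{lemma}

\begin{proof}
For $i\in I$, the minor $\det Q_I$ is an affine function of $Q_{ii}$ with slope $\det Q_{I\setminus\{i\}}\ge1$. Successively for $i=1,\dots,n$, we decrease $Q_{ii}$, if necessary, until some principal minor involving the index $i$ is equal to $1$. During this process the principal minors do not increase and they remain at least $1$. Hence, for the final matrix $\tilde Q$, the sets $I$ such that $\det\tilde Q_I=1$ cover $\{1,\dots,n\}$.

For a positive definite matrix, the Hadamard--Fischer inequality (see \cite[Sect.\ 7.8]{HJ}) states that
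$$
\det\tilde Q_{I\cup J}\,\det\tilde Q_{I\cap J}\le\det\tilde Q_I\,\det\tilde Q_J .
$$
Thus a union of such sets is again such a set, and $\det\tilde Q=1$. At least one diagonal entry has strictly decreased, so the theta function has strictly increased.
\end{proof}

\subsection{Weakly coupled matrices}

\begin{defi}\label{defwc}
A symmetric matrix $C$ is \emph{of type $(a,c)$} if, for any index $i$ and any $x\in\R^n$,
$$
C_{ii}\le1,\qquad C[x]\ge a|x|^2,\qquad C[x]\ge c\,x_i^2 .
$$
A symmetric matrix $Q$ is \emph{weakly coupled} if $Q=C+E$, where $E=\operatorname{diag}(E_1,\dots,E_n)$ is diagonal and $C$ is of type $\left(\frac12,\frac34\right)$ or of type $\left(\frac58,\frac58\right)$.
\end{defi}

No sign is imposed on $E$, so this property only depends on $\off(Q)$. If $Q$ is also admissible, then automatically
\begin{equation}\label{Epos}
E_i=Q_{ii}-C_{ii}\ge0\qquad\text{for any }i .
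\end{equation}

\begin{lemma}\label{hered}
If $Q$ is admissible and weakly coupled, then $Q_I$ and $Q/I$ are weakly coupled for any nonempty proper subset $I$ of $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Let $Q=C+E$ with $C$ of type $(a,c)$. We have $Q_I=C_I+E_I$, and $C_I$ is of type $(a,c)$. Furthermore, $Q/I=C'+E_K$, where
$$
C'[y]=\min_{z\in\R^I}\big(C[(z,y)]+E_I[z]\big).
$$
The choice $z=0$ shows that $C'_{ii}\le C_{ii}\le1$. Since $E_I\ge0$ by \eqref{Epos}, we also have $C'[y]\ge a|y|^2$ and $C'[y]\ge c\,y_i^2$ for $i\in K$. Thus $C'$ is of type $(a,c)$.
\end{proof}

To recognize these matrices, we use the following remark. If the spectrum of a symmetric matrix $P$ lies in $[a_0,a_1]$ with $a_0>0$, then $(P-a_0\Id)(a_1\Id-P)P^{-1}\ge0$, that is
\begin{equation}\label{chord}
P+a_0a_1P^{-1}\le(a_0+a_1)\Id .
\end{equation}

\begin{lemma}\label{type}
If $C$ is symmetric, has unit diagonal and has its spectrum in $[a_0,a_1]$ with $a_0>0$, then $C$ is of type $\left(a_0,\frac{a_0a_1}{a_0+a_1-1}\right)$. Moreover, $Q$ is weakly coupled as soon as $\|\off(Q)\|\le\frac12$ or $\off(Q)\ge-\frac38\Id$.
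\end{lemma}

\begin{proof}
By \eqref{chord}, $(C^{-1})_{ii}\le\frac{a_0+a_1-1}{a_0a_1}$. The Cauchy--Schwarz inequality gives $x_i^2\le(C^{-1})_{ii}\,C[x]$, and the first assertion follows. For the second one, take $C=\Id+\off(Q)$. In the first case its spectrum lies in $[\frac12,\frac32]$, so it is of type $(\frac12,\frac34)$. In the second case $C\ge\frac58\Id$, so it is of type $(\frac58,\frac58)$.
\end{proof}

\section{The second derivative along a diagonal deformation}\label{sec3}

In this section, $n\ge2$ and $Q$ is positive definite. We take $I=\{3,\dots,n\}$, which is empty if $n=2$, and we write
$$
S:=Q/I=\begin{pmatrix}p_1&r\\ r&p_2\end{pmatrix}.
$$
For $u\in\R$, we define
\begin{equation}\label{curve}
Q(u):=Q+\operatorname{diag}\big(p_1(e^u-1),\,p_2(e^{-u}-1),\,0,\dots,0\big).
\end{equation}
The matrix $Q(u)/I$ has diagonal entries $p_1e^u$, $p_2e^{-u}$ and off-diagonal entry $r$. Therefore $Q(u)$ is positive definite and, by \eqref{minors},
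$$
\det Q(u)=\det Q,\qquad\off(Q(u))=\off(Q).
$$
For $(k,l)\in\Z^2$, let $\mu(k,l)$ be the weight associated with $Q$ and $I$ in Lemma \ref{split}. We also set $A_1:=\pi tp_1$ and $A_2:=\pi tp_2$.

\begin{prop}\label{deriv}
For any $t>0$, we have
$$
\frac{d^2}{du^2}\Big|_{u=0}\theta_{Q(u)}(t)=\theta_{Q_I}(t)\sum_{(k,l)\in\Z^2}\mu(k,l)\Big[(A_1k^2-A_2l^2)^2-A_1k^2-A_2l^2\Big].
$$
\end{prop}

\begin{proof}
Summing first over the last $n-2$ coordinates, we obtain
$$
\theta_{Q(u)}(t)=\theta_{Q_I}(t)\sum_{k,l}\mu(k,l)\exp\big(-A_1(e^u-1)k^2-A_2(e^{-u}-1)l^2\big).
$$
By the upper bound in \eqref{mu}, this series can be differentiated term by term near $u=0$.
\end{proof}

\begin{prop}\label{convex}
If $Q$ is admissible and weakly coupled, then for any $t\ge1$,
$$
\frac{d^2}{du^2}\Big|_{u=0}\theta_{Q(u)}(t)>0 .
$$
\end{prop}

\begin{proof}
Let $Q=C+E$ with $C$ of type $(a,c)$, as in Definition \ref{defwc}. Since $E\ge0$, the definition of $S$ as a minimum gives
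\begin{equation}\label{Sbounds}
S[(k,l)]\ge a(k^2+l^2)+E_1k^2+E_2l^2,\qquad p_1\ge c+E_1,\qquad p_2\ge c+E_2 .
\end{equation}
In particular $A_1,A_2\ge\pi c>1$, so the terms with $kl=0$ in Proposition \ref{deriv} are nonnegative. Among them we only keep $(\pm1,0)$ and $(0,\pm1)$. In the terms with $kl\ne0$ we drop the square. It follows that the sum is at least
$$
2A_1\,\mu(1,0)\,(A_1-1-\rho_1)+2A_2\,\mu(0,1)\,(A_2-1-\rho_2),
$$
where
$$
\rho_1:=\sum_{k\ge1,\ l\ne0}k^2\,\frac{\mu(k,l)}{\mu(1,0)},\qquad
\rho_2:=\sum_{l\ge1,\ k\ne0}l^2\,\frac{\mu(k,l)}{\mu(0,1)} .
$$
The two indices play the same role, so it is enough to prove that $\rho_1<\pi c-1$.

By \eqref{mu}, we have $\mu(1,0)\ge e^{-\pi tQ_{11}}\ge e^{-\pi t(1+E_1)}$ and $\mu(k,l)\le e^{-\pi tS[(k,l)]}$. For $k\ge1$ and $l\ne0$, \eqref{Sbounds} shows that
$$
s(k,l):=S[(k,l)]-1-E_1\ge a(k^2+l^2)-1\ge0,
$$
because $a\ge\frac12$. Since $t\ge1$, we deduce that
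\begin{equation}\label{rho}
\rho_1\le\sum_{k\ge1,\ l\ne0}k^2e^{-\pi s(k,l)} .
\end{equation}

We first treat the two terms $(1,\pm1)$. Let $s_\pm:=s(1,\pm1)$ and $m:=2a-1$. We have $s_\pm\ge m$ and, by \eqref{Sbounds},
$$
s_++s_-=2p_1+2p_2-2-2E_1\ge4c-2 .
$$
Expanding $(e^{-\pi m}-e^{-\pi s_+})(e^{-\pi m}-e^{-\pi s_-})\ge0$, we get
\begin{equation}\label{first}
e^{-\pi s_+}+e^{-\pi s_-}\le e^{-\pi m}+e^{-\pi(s_++s_--m)}\le e^{-\pi(2a-1)}+e^{-\pi(4c-2a-1)} .
\end{equation}

For the other terms, let $y:=e^{-3\pi a}\le e^{-3\pi/2}<0.009$. For any integer $k\ge1$ we have $k^2-1\ge3(k-1)$. Hence their contribution to \eqref{rho} is at most
\begin{align}
2e^{-\pi(2a-1)}\Big(\sum_{k\ge1}k^2y^{k-1}\sum_{l\ge1}y^{l-1}-1\Big)
&=2e^{-\pi(2a-1)}\Big(\frac{1+y}{(1-y)^4}-1\Big)\notag\\
&\le10.4\,e^{-\pi(5a-1)} .\label{rest}
\end{align}
In the last step we used $\frac{1+y}{(1-y)^4}-1\le5.2\,y$ on $[0,0.009]$. This holds at both endpoints, and the left-hand side is convex.

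It remains to add \eqref{first} and \eqref{rest}. If $(a,c)=(\frac12,\frac34)$, then
$$
\rho_1\le1+e^{-\pi}+10.4\,e^{-3\pi/2}<1.14<1.35<\tfrac{3\pi}4-1 .
$$
If $(a,c)=(\frac58,\frac58)$, then
$$
\rho_1\le2e^{-\pi/4}+10.4\,e^{-17\pi/8}<0.93<0.96<\tfrac{5\pi}8-1 .
$$
In both cases $\rho_1<\pi c-1$.
\end{proof}

\section{Application to the reverse Minkowski problem}\label{sec4}

\subsection{Maximality of $\Z^n$ for $t\ge1$}

\begin{thm}\label{main}
Let $Q$ be an admissible and weakly coupled $n\times n$ matrix, and let $t\ge1$. Then $\theta_Q(t)\le\theta(t)^n$, with equality if and only if $Q$ is cubic.
\end{thm}

\begin{proof}
We argue by induction on $n$. The case $n=1$ is clear, since then $Q\ge1$. Let $n\ge2$. By Lemma \ref{lower}, it is enough to treat the case $\det Q=1$, as the inequality is then strict when $\det Q>1$.

We write $Q=C+E$ as in Definition \ref{defwc} and we consider
$$
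\mathcal K:=\{P\ ;\ P-C\text{ is diagonal},\ P\text{ is admissible},\ \det P=1\}.
$$
This set is closed, it contains $Q$, and its elements are weakly coupled. If $P=C+E'\in\mathcal K$, then $E'\ge0$ by \eqref{Epos}, and $P\ge a\,\Id+E'$. Thus $\prod_i(a+E'_i)\le\det P=1$, and $\mathcal K$ is compact.

Let $P$ be any maximizer of the continuous function $P\mapsto\theta_P(t)$ on $\mathcal K$. Suppose that $\det P_I>1$ for every nonempty proper subset $I$. Then the curve $P(u)$ defined by \eqref{curve} stays in $\mathcal K$ for $|u|$ small enough. So $u\mapsto\theta_{P(u)}(t)$ has a local maximum at $u=0$, which contradicts Proposition \ref{convex}.

Consequently, $\det P_I=1$ for some nonempty proper subset $I$. The matrices $P_I$ and $P/I$ are admissible, and they are weakly coupled by Lemma \ref{hered}. Lemma \ref{split} and the induction hypothesis give
$$
\theta_Q(t)\le\theta_P(t)\le\theta_{P_I}(t)\,\theta_{P/I}(t)\le\theta(t)^{|I|}\,\theta(t)^{n-|I|}=\theta(t)^n .
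$$

If $\theta_Q(t)=\theta(t)^n$, then $Q$ is itself a maximizer and we can choose $P=Q$. All the inequalities above are then equalities. By induction $Q_I$ and $Q/I$ are cubic, and so is $Q$ by the last assertion of Lemma \ref{split}. The converse is obvious.
\end{proof}

Part A of Theorem \ref{thmB} follows from Theorem \ref{main} and Lemma \ref{type}.

\subsection{Maximality of $\Z^n$ at every scale}\label{secall}

\begin{corollary}\label{both}
Let $Q$ be admissible with $\det Q=1$. If $Q$ and $Q^{-1}$ are both weakly coupled, then $\theta_Q(t)\le\theta(t)^n$ for any $t>0$, with equality if and only if $Q$ is cubic.
\end{corollary}

\begin{proof}
Only the case $t<1$ remains. The matrix $Q^{-1}$ is admissible, so \eqref{poisson} and Theorem \ref{main} give
$$
\theta_Q(t)=t^{-n/2}\theta_{Q^{-1}}(1/t)\le t^{-n/2}\theta(1/t)^n=\theta(t)^n .
$$
Moreover, $Q^{-1}$ is cubic if and only if $Q$ is cubic.
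\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The lattice $L$ has a Gram matrix $Q$ whose spectrum lies in $[\alpha,2\alpha]$ for some $\alpha>0$. Since $L$ is stable, $Q$ is admissible and $\det Q=1$. The matrix $Q^{-1}$ has the same three properties, with another value of $\alpha$. By Corollary \ref{both}, it is enough to show that these properties force $Q$ to be weakly coupled.

Since $Q^{-1}$ is admissible, we have $(Q^{-1})_{ii}\ge1$. Applying \eqref{chord} to $Q$, we obtain
$$
1\le Q_{ii}\le3\alpha-2\alpha^2(Q^{-1})_{ii}\le3\alpha-2\alpha^2 .
$$
Therefore, the spectrum of $C:=\Id+\off(Q)=Q-\operatorname{diag}(Q_{ii}-1)$ lies in $[a_0,a_1]$, where
$$
a_0:=\alpha-(3\alpha-2\alpha^2-1)=\tfrac12+2\left(\alpha-\tfrac12\right)^2\ge\tfrac12,\qquad a_1:=2\alpha .
$$
Furthermore, $a_0+a_1-1=2\alpha^2$, so that
$$
\frac{a_0a_1}{a_0+a_1-1}=\frac1\alpha+2\alpha-2\ge2\sqrt2-2>\frac34 .
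$$
By Lemma \ref{type}, $C$ is of type $(\frac12,\frac34)$.
\end{proof}

\begin{proof}[Proof of Part B of Theorem \ref{thmB}]
By Lemma \ref{lower}, we can assume that $\det Q=1$. The matrix $Q$ is weakly coupled by Lemma \ref{type}, and we have to prove the same for $Q^{-1}$.

Write $Q=C+E$ with $C=\Id+\off(Q)$ and $E\ge0$ diagonal. The spectrum of $C$ lies in $[\frac23,\frac43]$. Hence Lemma \ref{type} gives $Q[x]\ge(\frac89+E_i)x_i^2$ for any $x$. Since $(Q^{-1})_{ii}=\max_{x\neq 0}x_i^2/Q[x]$ and $Q^{-1}$ is admissible, it follows that
$$
1\le(Q^{-1})_{ii}\le\frac1{\frac89+E_i}\le\frac98 .
$$
In particular $E_i\le\frac19$, and the spectrum of $Q$ lies in $[\frac23,\frac{13}9]$. We conclude that
$$
\Big(\frac9{13}-\frac98\Big)\Id\le\off(Q^{-1})\le\Big(\frac32-1\Big)\Id .
$$
Thus $\|\off(Q^{-1})\|\le\frac12$, and the result follows from Lemma \ref{type} and Corollary \ref{both}.
\end{proof}

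\section{Examples and summary}\label{sec5}

\begin{example}[Almost extremal lattices without unit vectors]\label{ex1}
For $n\ge2$, let
$$
Q_n[x]:=a_n|x|^2+\tfrac38(x_1+\dots+x_n)^2,
$$
where $a_n\in(0,1)$ is chosen so that $\det Q_n=a_n^{n-1}(a_n+\frac{3n}8)=1$. Then $a_n\to1$ as $n\to\infty$. The principal minors of order $k$ are equal to $a_n^k\big(1+\frac{3k}{8a_n}\big)$. Their logarithm is concave in $k$ and vanishes for $k=0$ and $k=n$, so $Q_n$ is admissible. Since $\off(Q_n)\ge-\frac38\Id$, Part A of Theorem \ref{thmB} applies, although the condition number of $Q_n$ tends to infinity.

These lattices are stable. Otherwise, the first term of the canonical filtration (see \cite{RSD}) would be a proper primitive sublattice of covolume less than $1$, invariant under permutations of the coordinates. The only candidates are $\Z(1,\dots,1)$ and $\{x\in\Z^n;\sum x_i=0\}$. Their Gram determinants are $n(a_n+\frac{3n}8)>1$ and $n/(a_n+\frac{3n}8)>1$.

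The minimal norm $\min(a_n+\frac38,2a_n)$ of $Q_n$ tends to $\frac{11}8$. On the other hand, by the local limit theorem, for any fixed $t$ there is $c_t>0$ such that
$$
\theta_{Q_n}(t)\ge\sum_{x_1+\dots+x_n=0}e^{-\pi t|x|^2}\ge\frac{c_t}{\sqrt n}\,\theta(t)^n .
$$
Hence an upper bound that loses a factor $(1+\varepsilon)^n$ on these lattices cannot prove \eqref{conj} for them.
\end{example}

\begin{example}[A bound on the coupling is necessary]\label{ex2}
Let $b>0$ and
$$
Q=\begin{pmatrix}\sqrt{1+b^2}&b\\ b&\sqrt{1+b^2}\end{pmatrix}.
$$
This matrix is admissible and $\|\off(Q)\|=b$. If $b>\frac34$, then $Q[(1,-1)]=2(\sqrt{1+b^2}-b)<1$, so $\theta_Q(t)>\theta(t)^2$ for $t$ large enough. The corresponding lattice is not stable, so this does not contradict \eqref{conj}. It shows that principal minors alone cannot control the Gaussian mass of strongly coupled bases.
\end{example}

Table \ref{tab} summarizes the situation for a stable lattice with Gram matrix $Q$. The fourth line follows from the third one by \eqref{poisson}.

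\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Hypothesis} & \textbf{Scales} & \textbf{Status of \eqref{conj}}\\
\hline
distortion at most $\sqrt2$ & $t>0$ & proved in Thm.\ \ref{thmA}\\
\hline
$\|\off(Q)\|\le1/3$ & $t>0$ & proved in Thm.\ \ref{thmB}\\
\hline
$\|\off(Q)\|\le1/2$ or $\off(Q)\ge-\frac38\Id$ & $t\ge1$ & proved in Thm.\ \ref{thmB}\\
\hline
$\|\off(Q^{-1})\|\le1/2$ or $\off(Q^{-1})\ge-\frac38\Id$ & $t\le1$ & proved by duality\\
\hline
none & $\max(t,1/t)\ge\frac{n+2}{2\pi}$ & proved in \cite{RSD}\\
\hline
none & $t>0$ & conjectured\\
\hline
\end{tabular}
\caption{The sharp reverse Minkowski inequality in arbitrary dimension.}
\label{tab}
\end{table}

\end{document}
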